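# Asymptotics for regularized Christoffel functions associated to analytic kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pointwise asymptotics of the regularized Christoffel function, the reciprocal of the ridge leverage score, for the Gaussian kernel, the inverse multiquadrics and other analytic translation invariant kernels, at interior points of a regular compact set in $\mathbb R^d$. The limit is the density of the underlying measure divided by a Monge–Ampère density. We prove the conjecture of Pauwels, Bach and Vert that their local formula for leverage scores fails for the Gaussian kernel, and we find the tail exponent at which the failure sets in. As applications we obtain the scaling limit of the equivalent kernel, the asymptotics of the posterior variance in Gaussian process regression, and the exact minimax constant for pointwise estimation of a bounded holomorphic function observed on a compact set.

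## 1. Introduction

This paper is concerned with the regularized Christoffel function of a very smooth kernel as the regularization tends to zero. We write $\hat f(\omega)=\int f(x)e^{-i\omega\cdot x}dx$ and consider kernels $k(x,x')=q(x-x')$ on $\mathbb R^d$. The spectral density $\hat q$ is assumed to be even, integrable and locally bounded away from zero, with

$$\log \hat q(\omega)=-(2+o(1))\|\omega\|^\alpha,\qquad \omega\to\infty, \tag{1.1}$$

for some $\alpha>0$ and some norm $\|\cdot\|$. We denote the closed unit ball of this norm by $B$ and the dual norm by $\|\cdot\|_*$. Single bars stand for the Euclidean norm or for Lebesgue measure. Gaussian kernels have $\alpha=2$. The inverse multiquadrics $(1+|x|^2)^{-s}$, $s>0$, and their tensor products have $\alpha=1$.

The reproducing kernel Hilbert space $\mathcal H$ of $k$ has the norm $\|f\|_{\mathcal H}^2=(2\pi)^{-d}\int|\hat f|^2/\hat q$. For a finite positive measure $\mu$ on $\mathbb R^d$ and $\lambda>0$, the *regularized Christoffel function* is

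$$\mathcal C_\lambda(x)=\inf\{\|f\|_\lambda^2: f\in\mathcal H,\ f(x)=1\},\qquad \|f\|_\lambda^2=\int|f|^2d\mu+\lambda\|f\|_{\mathcal H}^2. \tag{1.2}$$

If $\kappa_\lambda$ is the reproducing kernel for $\|\cdot\|_\lambda$, then $1/\mathcal C_\lambda(x)=\kappa_\lambda(x,x)$. This is the ridge leverage score of $x$, which governs sampling in kernel methods. Let $p$ be the density of the absolutely continuous part of $\mu$. We call $x$ a *good point* if $\mu$ is absolutely continuous near $x$ and $p$ is positive and continuous at $x$.

Pauwels, Bach and Vert [PBV] introduced (1.2). For a class of kernels that includes the Sobolev and Matérn kernels, and for bounded densities, they proved that at good points

$$\frac1{\mathcal C_\lambda(x)}\sim\frac1{(2\pi)^d}\int\frac{\hat q(\omega)\,d\omega}{\lambda+p(x)\hat q(\omega)},\qquad\lambda\to0.$$

This formula is local, since it involves $\mu$ only through $p(x)$. Under (1.1) it reads

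$$\lim_{\lambda\to0}L^{d/\alpha}\,\mathcal C_\lambda(x)=\frac{(2\pi)^dp(x)}{|B|},\qquad L=\tfrac12\log\tfrac1\lambda . \tag{1.3}$$

On the basis of simulations they conjectured that their formula does not hold for the Gaussian kernel [PBV, Section 4.2].

The correct asymptotics are expressed through pluripotential theory, for which we refer to [Kl]. We write $z=x+iy$ and abbreviate plurisubharmonic to psh. For a compact set $K\subset\mathbb R^d$ and a domain $D\subset\mathbb C^d$ containing it, let

$$V_K=\sup\{u\text{ psh in }\mathbb C^d:\ u\le\log(1+|z|)+O(1),\ u\le0\text{ on }K\},$$
$$U_{K,D}=\sup\{u\text{ psh in }D:\ u\le1,\ u\le0\text{ on }K\}.$$

The set $K$ is *regular* if $V_K$ is continuous. A measure $\mu$ on $K$ is *Bernstein–Markov* if for each $\epsilon>0$ all polynomials satisfy $\max_K|P|\le C_\epsilon e^{\epsilon\deg P}\|P\|_{L^2(\mu)}$. With the tube $T=\{x+iy:\|y\|_*<1\}$, we set

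$$U=U_{K,T},\quad N=L\quad\text{if }\alpha=1;\qquad\quad U=V_K,\quad N=\frac{\alpha}{\alpha-1}\,\frac{L}{\log L}\quad\text{if }\alpha>1. \tag{1.4}$$

We will show that for $x$ in the interior of $K$ relative to $\mathbb R^d$, the limit $h(x,y)=\lim_{t\downarrow0}U(x+ity)/t$ exists, is continuous, and is a norm in $y$. Define

$$S(x)=\{\xi\in\mathbb R^d:\ \xi\cdot y\le h(x,y)\text{ for all }y\},\qquad \rho(x)=\frac{|S(x)|}{(2\pi)^d}. \tag{1.5}$$

Then $\rho$ is the density of the Monge–Ampère measure $(dd^cU)^d/((2\pi)^dd!)$; see Appendix A.

**Theorem 1.1.** *Assume (1.1) with $\alpha\ge1$. Let $\mu$ be a Bernstein–Markov measure on a regular compact set $K\subset\mathbb R^d$, and let $I\subset\operatorname{int}K$ be a compact set of good points. Then, uniformly for $x\in I$,*

$$\lim_{\lambda\to0}N^d\,\mathcal C_\lambda(x)=\frac{p(x)}{\rho(x)}. \tag{1.6}$$

The global hypotheses hold, for example, if $K$ is the closure of a bounded Lipschitz domain and $d\mu\ge c\,dx$ on $K$. Weaker sufficient conditions are surveyed in [BLPW].

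For a Gaussian kernel on $K=[-1,1]^d$, the theorem gives

$$\frac1{\mathcal C_\lambda(x)}\sim\frac{1}{d!\,\pi^d\,p(x)\prod_j\sqrt{1-x_j^2}}\left(\frac{\log(1/\lambda)}{\log\log(1/\lambda)}\right)^d .$$

Thus (1.3) predicts the wrong order of magnitude, and the length scale of the kernel does not enter the leading term. For $\alpha=1$ the order in (1.3) is right, but the limit depends on both the kernel and the shape of $K$.

The conjecture also holds without regularity or compact support. The next theorem locates the transition.

**Theorem 1.2.** *Assume (1.1), and let $x$ be a good point of a finite measure $\mu$ on $\mathbb R^d$.*

*(a) Formula (1.3) holds if $\alpha<1$. It also holds if $d\mu(u)\ge ce^{-|u|^\beta}du$ for some $c,\beta>0$ with $1/\alpha+1/\beta>1$.*

*(b) Suppose that $\alpha=1$ and $\mu$ has compact support, or that $\alpha>1$ and $\int e^{c|u|^\beta}d\mu(u)<\infty$ for some $c>0$, where $1/\alpha+1/\beta=1$. Then*
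$$\limsup_{\lambda\to0}L^{d/\alpha}\,\mathcal C_\lambda(x)<\frac{(2\pi)^dp(x)}{|B|}.$$

For the density $e^{-|u|^\beta}$, the local formula therefore holds if and only if $1/\alpha+1/\beta>1$. For the Gaussian kernel it fails at every good point of every sub-Gaussian measure. We do not compute the exact asymptotics in (b) for unbounded support, and we do not treat boundary points.

For polynomials of degree $n$ in one variable, the analogue of (1.6) is due to Máté, Nevai and Totik [MNT] and to Totik [To]. In several variables, Kroó and Lubinsky [KL] treated the ball and the simplex. Huang [Hu] recently obtained Christoffel asymptotics and Paley–Wiener limits for polynomials on centrally symmetric convex bodies, where $V_K$ has an explicit formula. For $U=V_K$, the existence of $h$ and its relation to the Monge–Ampère density were proved by Bedford and Taylor [BT] for symmetric convex bodies and by Burns, Levenberg, Ma'u and Révész [BLMR] for all convex bodies. We need these facts for $U_{K,D}$ as well, and prove them by a local argument that requires no convexity.

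Related global quantities have been studied for a long time. Widom [Wi] found the eigenvalue asymptotics of such kernels on an interval, with different behavior for $\alpha<1$, $\alpha=1$ and $\alpha>1$. The total mass of $(dd^cU_{K,D})^d$ governs the widths and entropy of bounded holomorphic functions, by work of Zakharyuta and Nivoche; see [Ni, BN, Fi]. Theorem 1.1 is a pointwise counterpart of these results.

Our first application concerns $\kappa_\lambda$, which is the equivalent kernel of ridge regression. For the Gaussian kernel and a constant density on the whole space, Sollich and Williams [SW] derived a sinc-type approximation with bandwidth of order $\sqrt L$. On a compact set the bandwidth is larger and depends on the point.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1,*
$$\lim_{\lambda\to0}\frac1{N^d}\,\kappa_\lambda\Big(x+\frac uN,\,x+\frac vN\Big)=\frac1{(2\pi)^dp(x)}\int_{S(x)}e^{i\xi\cdot(u-v)}d\xi,$$
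*uniformly for $x\in I$ and for $u,v$ in bounded subsets of $\mathbb R^d$.*

Next, suppose that a Gaussian process with covariance $k$ is observed at $X_1,\dots,X_n$ with independent Gaussian errors of variance $\sigma^2>0$. Its posterior variance is
$$v_n(x)=k(x,x)-\mathbf k(x)^\top(\mathbf K+\sigma^2\mathrm{Id})^{-1}\mathbf k(x),\qquad \mathbf k(x)_i=k(x,X_i),\quad \mathbf K_{ij}=k(X_i,X_j).$$

**Theorem 1.4.** *Under the hypotheses of Theorem 1.1, let $\mu$ be a probability measure and let the $X_i$ be independent with law $\mu$. Then almost surely, uniformly on $I$,*
$$v_n(x)\sim\frac{\sigma^2\rho(x)}{p(x)}\,\frac{N_n^d}{n},$$
*where $N_n=\frac12\log n$ if $\alpha=1$, and $N_n=\frac{\alpha}{2(\alpha-1)}\frac{\log n}{\log\log n}$ if $\alpha>1$.*

The last application is to minimax estimation. Call a bounded domain $D\subset\mathbb C^d$ *admissible* if it is invariant under complex conjugation and $D=\{\phi<0\}\Subset\Omega$ for a continuous psh function $\phi$ on a pseudoconvex open set $\Omega$. Bounded conjugation invariant domains that are convex or strictly pseudoconvex are admissible. Let $\mathcal F$ be the set of holomorphic $f$ on $D$ with $|f|\le1$ and $f(\bar z)=\overline{f(z)}$.

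We observe $Y(\varphi)=\int f\varphi\,d\mu+\varepsilon W(\varphi)$ for real $\varphi\in L^2(\mu)$, where $W$ is Gaussian white noise on $L^2(\mu)$. The minimax risk at $x$ is
$$\mathcal R_\varepsilon(x)=\inf_{\hat\theta}\sup_{f\in\mathcal F}\mathbb E_f\big(\hat\theta-f(x)\big)^2,$$
with the infimum over all estimators.

Exact constants for functions analytic in a strip were found by Golubev, Levit and Tsybakov [GLT] and by Guerre and Tsybakov [GT], in settings where Fourier analysis applies directly. For a function observed on an interval inside a bounded domain, Ibragimov [Ib] determined minimax rates. We obtain the exact pointwise constant in every dimension.

**Theorem 1.5.** *Let $K,\mu,I$ be as in Theorem 1.1, let $D\supset K$ be admissible, and define $\rho$ by (1.5) with $U=U_{K,D}$. Then, uniformly on $I$,*
$$\mathcal R_\varepsilon(x)\sim\frac{\rho(x)}{p(x)}\,\varepsilon^2\log^d\frac1\varepsilon,\qquad\varepsilon\to0,$$
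*and this risk is attained asymptotically by linear estimators.*

Section 2 contains the properties of $U$ that we need and a growth estimate for elements of $\mathcal H$. Section 3 reduces the asymptotics to two statements about Fourier transforms and verifies them in the cases that need no potential theory. In Section 4 we prove the first order asymptotics of $U$ along $K$. The main theorems are proved in Section 5. The appendix identifies $\rho$ as a Monge–Ampère density.

## 2. Extremal functions and regularity

Let $K$ be regular and let $\mu$ be Bernstein–Markov on $K$. We treat three cases together.

- **Case A:** $\alpha>1$ and $D=\Omega=\mathbb C^d$.
- **Case B:** $\alpha=1$, $D=T$, $\Omega=\mathbb C^d$ and $\phi=\|y\|_*-1$.
- **Case C:** $D$ is admissible, $\mathcal H=H^\infty(D)$ with the supremum norm, $U=U_{K,D}$ and $N=L$.

In Cases A and B, $U$ and $N$ are given by (1.4). Definition (1.2) applies in all three cases. A *competitor* is a member of the family whose supremum defines $U$.

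Real compact sets are polynomially convex, so $K=\{V_K=0\}$. We can therefore fix $s_0>0$ such that $G_0=\{V_K<s_0\}\Subset D$.

**Lemma 2.1.** *(i) $U$ extends to a continuous nonnegative psh function on $\Omega$ that vanishes on $K$. In Cases B and C we have $U\le1$ on $D$ and $U=1+A\phi$ on $\Omega\setminus D$ for some $A>0$. In Case B, $A=1$ and $U\ge\|y\|_*$.*

*(ii) Let $G\Subset D$ be open and let $v$ be psh near $\overline G$. If $v\le U$ on $\partial G$ and $v\le0$ on $K\cap G$, then $v\le U$ in $G$.*

*(iii) Near each point of $\operatorname{int}K$ we have $c|y|\le U(x+iy)\le C|y|$ for some $c,C>0$.*

*Proof.* If $U$ is itself a competitor, then (ii) follows by gluing: the function equal to $\max(U,v)$ in $G$ and to $U$ elsewhere is a competitor. In Case A, regularity implies that $V_K$ is a competitor, so (i) and (ii) hold.

In Cases B and C, choose $A$ with $1+A\phi\le0$ on $K$, taking $A=1$ in Case B. Then $\max(0,1+A\phi)\le U\le1$ in $D$. By (ii) for $V_K$, each competitor $u$ satisfies $s_0u\le V_K$ in $G_0$. Hence the upper regularization of $U$ is a competitor and equals $U$. This proves (ii), together with
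$$U\le V_K/s_0\quad\text{in }G_0. \tag{2.1}$$

Extend $U$ by $1+A\phi$ outside $D$. The extension is continuous at the points of $\partial D$. It dominates $1+A\phi$, with equality off $D$, so it satisfies the submean inequality there. Thus it is psh on $\Omega$.

Given $\epsilon>0$, the function $U(\cdot+\zeta)-\epsilon$ is a competitor for all sufficiently small $\zeta\in\mathbb C^d$. This follows from (2.1) and from $A\phi\le\epsilon$ on $D+\zeta$. So $U(z+\zeta)\le U(z)+\epsilon$ for $z\in D$, and $U$ is continuous.

For (iii), recall that the extremal function of a cube is the maximum of the Green functions of its sides. It is therefore comparable to $|y|$ near interior points. A cube inside $K$, together with (2.1) in Cases B and C, gives the upper bound. In Case A a cube containing $K$ gives the lower bound. In Cases B and C a small multiple of $|y|$ is a competitor. ∎

For the kernel spaces, (1.1) and the Cauchy–Schwarz inequality give, for every $\alpha>0$,

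$$\int|\hat f(\omega)|\,e^{s\|\omega\|^\alpha}d\omega\le C_s\|f\|_{\mathcal H},\qquad 0\le s<1. \tag{2.2}$$

So in all three cases the elements of $\mathcal H$ are holomorphic in $D$. Note also that $\|f\|_\lambda\le1$ implies $\|f\|_{\mathcal H}\le e^L$.

**Lemma 2.2.** *As $\lambda\to0$, uniformly for $f\in\mathcal H$ and $z\in G_0$,*
$$|f(z)|\le e^{N(U(z)+o(1))}\|f\|_\lambda .$$

*Proof.* Let $\|f\|_\lambda\le1$ and fix a small $\epsilon>0$.

In Case A, let $P$ be the Taylor polynomial of $f$ of degree $n-1$ at the origin. If $|z|\le R$ on $G_0$, then Fourier inversion and (2.2) give
$$\sup_{G_0}|f-P|\le Ce^L\sup_\omega\frac{(R|\omega|)^n}{n!}e^{R|\omega|-\|\omega\|^\alpha/2}\le C^ne^L\,n^{-(1-1/\alpha)n}.$$
Since $(1-1/\alpha)N\log N\sim L$, the right side tends to zero for $n=\lceil(1+\epsilon)N\rceil$. Hence $\|P\|_{L^2(\mu)}=O(1)$. The Bernstein–Markov property and the definition of $V_K$ yield $|P|\le C_\epsilon e^{n(V_K+\epsilon)}$. As $V_K$ is bounded on $G_0$ and $\epsilon$ is arbitrary, the claim follows.

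In Cases B and C we have $\sup_{G_0}|f|\le Ce^N$. Let $d_n(F)$ be the uniform distance on $K$ from $F$ to the polynomials of degree at most $n$. The Bernstein–Walsh–Siciak theorem [Sic] states that $\limsup d_n(F)^{1/n}\le e^{-s_0}$ for $F$ holomorphic in $G_0$. By the uniform boundedness principle,
$$d_n(F)\le Ce^{-s_0n/2}\sup_{G_0}|F|.$$
So there is a polynomial of degree at most $\lceil2N/s_0\rceil$ within $O(1)$ of $f$ on $K$. Applying the Bernstein–Markov property to it, we get $\max_K|f|\le e^{\epsilon N}$ for small $\lambda$.

Put $u=N^{-1}\log|f|-\epsilon$. In Case C this is a competitor, so $u\le U$. In Case B, (2.2) shows that $u\le1-\epsilon/2$ on $T'=\{\|y\|_*<1-\epsilon/4\}$ for small $\lambda$. Since $U\ge\|y\|_*$, the function equal to $\max(u,U)$ on $T'$ and to $U$ elsewhere in $T$ is a competitor. Hence $u\le U$ on $T'$, which contains $G_0$ when $\epsilon$ is small. ∎

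## 3. Regularized kernel, Christoffel function and Fourier transform

In this section $\mu$ is any finite measure with a good point $x_0$, and $p_0=p(x_0)$. Let $\lambda\to0$ along a sequence, let $a=a_\lambda\to x_0$ in $\mathbb R^d$, and let $N=N(\lambda)\to\infty$. We write
$$\tilde f(u)=f(a+u/N),\qquad u\in\mathbb R^d.$$
Every Schwartz function $g$ satisfies

$$N^d\int|g(N(x-a))|^2d\mu(x)\to p_0\|g\|_2^2, \tag{3.1}$$

because the complement of any neighborhood of $x_0$ contributes $o(1)$.

**Definition 3.1.** Let $S=-S\subset\mathbb R^d$ be a convex body.

We say that $S$ has the *localization property* if for each $t>1$ there are Schwartz functions $w=w_\lambda$ with $\tilde w\to1$ locally uniformly such that, for small $\lambda$ and uniformly over $\|f\|_\lambda\le1$,
$$\int|wf|^2dx\le\frac t{p_0},\qquad\int_{\mathbb R^d\setminus tNS}|\widehat{wf}|\,d\omega=o(1).$$
In Case C we require $w$ to have compact support in $D\cap\mathbb R^d$.

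We say that $S$ has the *recovery property* if for each $g$ with $\hat g\in C_c^\infty(\operatorname{int}S)$ there are $f=f_\lambda\in\mathcal H$ such that $\tilde f\to g$ locally uniformly and
$$\limsup N^d\|f\|_\lambda^2\le p_0\|g\|_2^2.$$

Passing from two such properties to finite combinations of point evaluations is a known scheme; see [Hu] for polynomial spaces.

**Lemma 3.2.** *Let $c_1,\dots,c_m\in\mathbb C$, and let $u_j=u_{j,\lambda}\to u_j^0$ in $\mathbb R^d$. Set*
$$\Lambda_\lambda=\sup_{\|f\|_\lambda\le1}\Big|\sum_jc_j\tilde f(u_j)\Big|^2,\qquad \Lambda=\frac1{(2\pi)^dp_0}\int_S\Big|\sum_jc_je^{i\xi\cdot u_j^0}\Big|^2d\xi .$$
*Localization implies $\limsup N^{-d}\Lambda_\lambda\le\Lambda$. Recovery implies $\liminf N^{-d}\Lambda_\lambda\ge\Lambda$.*

*Proof.* Assume localization and put $c_j'=c_j/\tilde w(u_j)$, so that $c_j'\to c_j$. Apply Fourier inversion to $wf$ and split the integral at $tNS$. The Cauchy–Schwarz inequality and Plancherel's theorem give
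$$\Big|\sum_jc_j\tilde f(u_j)\Big|\le\Big(\frac{t}{p_0}\,\frac{N^d}{(2\pi)^d}\int_{tS}\Big|\sum_jc_j'e^{i\xi\cdot u_j}\Big|^2d\xi\Big)^{1/2}+o(1).$$
Divide by $N^{d/2}$, let $\lambda\to0$, and then let $t\downarrow1$.

Assume recovery. For each nonzero $g$ as in Definition 3.1,
$$\liminf N^{-d}\Lambda_\lambda\ge\frac{|\sum_jc_jg(u_j^0)|^2}{p_0\|g\|_2^2}.$$
Since $C_c^\infty(\operatorname{int}S)$ is dense in $L^2(S)$, the supremum of the right side is $\Lambda$. ∎

For a single evaluation at $u_1=0$ with $c_1=1$, we have $\Lambda_\lambda=1/\mathcal C_\lambda(a)$ and $\Lambda=|S|/((2\pi)^dp_0)$.

In the rest of this section $\mathcal H$ is a kernel space and $N=L^{1/\alpha}$. By (1.1), for fixed $\tau>0$ and $f\in L^2(\mathbb R^d)$,

$$\operatorname{supp}\hat f\subset\tau NB\quad\Longrightarrow\quad\|f\|_{\mathcal H}\le e^{(\tau^\alpha+o(1))L}\|f\|_2. \tag{3.2}$$

**Lemma 3.3.** *Under the hypotheses of Theorem 1.2(a), $B$ has both properties.*

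*Proof.* For recovery take $f=g(N(\cdot-a))$. Then (3.2) applies with some $\tau<1$, so $\lambda N^d\|f\|_{\mathcal H}^2\to0$. The rest is (3.1).

For localization we use the nontriviality of the Gelfand–Shilov spaces [GS, Chapter IV]. If $1/\gamma+1/\beta'>1$, there is a nonzero Schwartz function with
$$|w_0(x)|\le Ce^{-c|x|^{\beta'}},\qquad|\hat w_0(\omega)|\le Ce^{-c|\omega|^\gamma}.$$
If $\gamma<1$, it can be taken with compact support. When $\alpha<1$, choose $\alpha<\gamma<1$ and compact support. Otherwise choose $\gamma>\alpha$ and $\beta'>\beta$. After a translation and a normalization, $|w_0|\le w_0(0)=1$.

Let $t>1$ and $w(x)=w_0((x-a)/r)$ with $r>0$ fixed. On a small neighborhood of $x_0$ we have $|w|^2dx\le(t/p_0)d\mu$ because $|w|\le1$. If $r$ is small, the same inequality holds outside this neighborhood, by compact support or because $\beta'>\beta$. This is the first required bound.

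Choose $s<s'<1$ with $st^\alpha>1$. We have $s\|\omega+\eta\|^\alpha\le s'\|\omega\|^\alpha+C\|\eta\|^\alpha$. Since $\gamma>\alpha$, the convolution formula and (2.2) give
$$\int|\widehat{wf}|\,e^{s\|\omega\|^\alpha}d\omega\le C\|f\|_{\mathcal H}\le Ce^L.$$
So the integral of $|\widehat{wf}|$ outside $tNB$ is at most $Ce^{(1-st^\alpha)L}=o(1)$. ∎

We will twice use the window
$$\psi_{m,R}(z)=\prod_{j=1}^d\Big(\frac{\sin(z_j/R)}{z_j/R}\Big)^m .$$
Its Fourier transform is supported in $[-m/R,m/R]^d$, and

$$|\psi_{m,R}(x)|\le\min\{1,(\sqrt d\,R/|x|)^m\},\qquad x\in\mathbb R^d. \tag{3.3}$$

If $m=o(N^2R^2)$, then $\psi_{m,R}(u/N)\to1$ locally uniformly.

The next lemma shows that light tails make frequencies outside $B$ available.

**Lemma 3.4.** *Let $\alpha>1$, let $\mu$ be as in Theorem 1.2(b), and take $a=x_0$. Then $(1+\delta)B$ has the recovery property for some $\delta>0$.*

*Proof.* We may assume $x_0=0$. Let $0<\delta<1/2$, and let $\hat g$ be smooth and supported in $(1+\delta)B$. With $E_n$ the Taylor polynomial of the exponential function of degree $n-1$, define
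$$\Gamma(x)=\frac1{(2\pi)^d}\int\hat g(\xi)\,e^{i(1-2\delta)N\xi\cdot x}\,E_n(2i\delta N\xi\cdot x)\,d\xi .$$
This is a Schwartz function whose Fourier transform is supported in $(1-\delta)NB$. For real $s$ we have $|e^{is}-E_n(is)|\le(e|s|/n)^n$. Hence

$$|\Gamma(x)-g(Nx)|\le C_g\,(b\,\delta N|x|/n)^n, \tag{3.4}$$

where $b$ depends only on $B$.

The tail condition gives $\||x|^n\|_{L^2(\mu)}\le Cb_1^nn^{n/\beta}$, where $b_1$ depends only on $\mu$. Take $n=\lceil(e\,b\,b_1\delta)^\alpha L\rceil$. As $1-1/\beta=1/\alpha$, we obtain

$$\|\Gamma-g(N\cdot)\|_{L^2(\mu)}=O(e^{-n}). \tag{3.5}$$

Let $R=L/N$ and $f=\psi_{n+d,R}\,\Gamma$. By (3.4), $\tilde f\to g$ locally uniformly. By (3.1) and (3.5), $\limsup N^d\int|f|^2d\mu\le p_0\|g\|_2^2$.

It remains to bound $\|f\|_{\mathcal H}$. By (3.3) and (3.4),
$$\|f\|_2\le C_gR^{d/2}\big(1+(\sqrt d\,b\,\delta L/n)^n\big).$$
For small $\delta$ this gives $\log\|f\|_2\le C\delta^\alpha\log(1/\delta)L+o(L)$. Moreover, $\hat f$ is supported in $(1-\delta+C\delta^\alpha)NB$ for small $\lambda$. Here $C$ does not depend on $\delta$ or $g$. By (3.2),
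$$\limsup\frac{\log\|f\|_{\mathcal H}}L\le(1-\delta+C\delta^\alpha)^\alpha+C\delta^\alpha\log\frac1\delta .$$
Since $\alpha>1$, the right side is $1-\alpha\delta+o(\delta)$, which is less than $1$ for small $\delta$. For such $\delta$ we have $\lambda N^d\|f\|_{\mathcal H}^2\to0$. ∎

## 4. Asymptotics for the extremal function

We return to the three cases of Section 2. Write $\mathbb B(z,r)$ for balls in $\mathbb C^d$ and $z^2=\sum_jz_j^2$. For real $a$,

$$-\operatorname{Re}(z-a)^2=|y|^2-|x-a|^2=2|y|^2-|z-a|^2. \tag{4.1}$$

### 4.1. A comparison inequality

Let $x_0\in\operatorname{int}K$. By Lemma 2.1 we can choose $r>0$ such that $\overline{\mathbb B}(x_0,3r)\subset D$ and $c_0|y|\le U\le C_0|y|$ on this ball. Let $\varpi$ be the modulus of continuity of $U$ there.

Translating $U$ produces an additive error. The peak function (4.1) turns it into a multiplicative one.

**Lemma 4.1.** *If $x,y\in\mathbb R^d$ and $\zeta\in\mathbb C^d$ satisfy $|x-x_0|\le r$, $|y|<r$ and $|\zeta|\le r$, then*
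$$U(x+iy+\zeta)\le\Big(1+\frac{2\varpi(|\zeta|)}{c_0r}\Big)U(x+iy)+C_0|\operatorname{Im}\zeta| .$$

*Proof.* Put $\eta=\varpi(|\zeta|)$. On $\overline{\mathbb B}(x,r)$ consider the psh function
$$v(z)=U(z+\zeta)-C_0|\operatorname{Im}\zeta|-\eta r^{-2}\operatorname{Re}(z-x)^2 .$$
It is nonpositive at real points. On the boundary sphere, (4.1) gives
$$v\le U+\eta+\eta r^{-2}\big(2|\operatorname{Im}z|^2-r^2\big)\le U+\frac{2\eta}{r}|\operatorname{Im}z|\le\Big(1+\frac{2\eta}{c_0r}\Big)U .$$
By Lemma 2.1(ii), applied to a positive multiple of $v$, the inequality between the outer terms holds throughout the ball. Evaluate it at $z=x+iy$, where $-\operatorname{Re}(z-x)^2\ge0$. ∎

### 4.2. The normal derivative

**Theorem 4.2.** *The functions $h_t(x,y)=U(x+ity)/t$ converge locally uniformly on $\operatorname{int}K\times\mathbb R^d$ as $t\downarrow0$. The limit $h$ is continuous, and $h(x,\cdot)$ is a norm. In particular, for $x_0\in\operatorname{int}K$ and $\epsilon>0$,*

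$$(1-\epsilon)h(x_0,y)\le U(x+iy)\le(1+\epsilon)h(x_0,y) \tag{4.2}$$

*for all $x+iy$ sufficiently close to $x_0$.*

*Proof.* Consider the set $|x-x_0|\le r/4$, $|y|\le R$, and let $0<t<\min(1,r/(4R))$. On this set $0\le h_t\le C_0R$. Lemma 4.1 with $\zeta=x'-x+it(y'-y)$ gives
$$h_t(x',y')-h_t(x,y)\le\frac{2C_0R}{c_0r}\,\varpi(|x-x'|+|y-y'|)+C_0|y-y'| .$$
So the family is equicontinuous. Since $x_0$ is arbitrary, it suffices to prove convergence at $(x_0,y)$ with $|y|=1$.

Let $\ell=\liminf_{t\downarrow0}h_t(x_0,y)$ and $\epsilon>0$. The function $u(s+it)=U(x_0+(s+it)y)$ is continuous and subharmonic. By equicontinuity there is a small $\delta>0$ such that
$$u(s+it)\le u(it)+\epsilon t\qquad\text{for }|s|\le\delta,\ 0<t\le\delta.$$
There are arbitrarily small $\tau\in(0,\delta)$ with $u(i\tau)\le(\ell+\epsilon)\tau$. On the boundary of the rectangle $|s|\le\delta$, $0\le t\le\tau$ we then have
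$$u(s+it)\le(\ell+2\epsilon)t+C_0\delta^{-2}\,t\Big(s^2+\frac{\tau^2-t^2}3\Big).$$
Indeed, both sides vanish on the bottom, the first term suffices on the top, and the second suffices on the vertical sides.

The right side is harmonic, so the inequality holds inside. At $s=0$ it gives
$$\limsup_{t\downarrow0}h_t(x_0,y)\le\ell+2\epsilon+\frac{C_0\tau^2}{3\delta^2}.$$
Letting $\tau\to0$ and then $\epsilon\to0$ proves convergence.

The limit is positively homogeneous in $y$, and it is positive for $y\ne0$ by Lemma 2.1(iii). It is even because $U(\bar z)=U(z)$ in $D$. Finally,

$$t^{-1}U(x_0+tz)=h_t(x_0+tx,y)\to h(x_0,y)\quad\text{locally uniformly in }\mathbb C^d. \tag{4.3}$$

Thus $z\mapsto h(x_0,\operatorname{Im}z)$ is psh. A psh function that does not depend on $\operatorname{Re}z$ is convex, so $h(x_0,\cdot)$ is a norm. Inequality (4.2) follows from $U(x+iy)=|y|\,h_{|y|}(x,y/|y|)$. ∎

## 5. Proofs of the main theorems

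We stay in the three cases of Section 2. Fix a good point $x_0\in\operatorname{int}K$ and points $a=a_\lambda\to x_0$. Write $S=S(x_0)$ and $h(y)=h(x_0,y)$, so that $h$ is the support function of $S$. We show that $S$ has both properties of Definition 3.1.

The first proof plays a subexponential bound against an exponentially decaying peak function. This way of localizing Christoffel functions is used for polynomials in [MNT, Sim] and for spaces of entire functions in [Ei].

**Lemma 5.1.** *$S$ has the localization property.*

*Proof.* Write $t=1+3\epsilon$. By (4.2) we can choose $r>0$ such that $\overline{\mathbb B}(x_0,4r)\subset G_0$, that $d\mu\ge(p_0/t)dx$ on the real part of this ball, and that $U+|y|^2\le(1+2\epsilon)h(y)$ on the ball.

Let $0\le\chi\le1$ be smooth on $\mathbb R^d$, equal to $1$ for $|x-x_0|\le r$ and to $0$ for $|x-x_0|\ge2r$. Set
$$w(x)=\chi(x)e^{-N|x-a|^2}.$$
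Then $\tilde w\to1$, and $\int|wf|^2dx\le t/p_0$ whenever $\|f\|_\lambda\le1$.

For such $f$ put $F(z)=f(z)e^{-N(z-a)^2}$. On the ball, Lemma 2.2 and (4.1) give

$$|F(x+iy)|\le\exp N\big((1+2\epsilon)h(y)-|x-a|^2+o(1)\big). \tag{5.1}$$

If $\omega\notin tNS$, there is a unit vector $\mathbf e$ with $\omega\cdot\mathbf e\ge tNh(\mathbf e)$. The function $H(z)=F(z)e^{-i\omega\cdot z}$ then satisfies
$$|H(x-is\mathbf e)|\le\exp N\big(-\epsilon s\,h(\mathbf e)-|x-a|^2+o(1)\big),\qquad x\in\operatorname{supp}\chi,\quad 0\le s\le r.$$
Differentiating $\int\chi(x)H(x-is\mathbf e)dx$ in $s$ and integrating by parts, we get
$$\widehat{wf}(\omega)=\int\chi(x)H(x-ir\mathbf e)\,dx-i\int_0^r\!\!\int(\mathbf e\cdot\nabla\chi)(x)\,H(x-is\mathbf e)\,dx\,ds .$$
The norm $h$ is bounded below on the unit sphere, and $|x-a|\ge r/2$ on $\operatorname{supp}\nabla\chi$ for small $\lambda$. Hence $|\widehat{wf}(\omega)|\le e^{-cN}$ for some $c>0$, uniformly in $f$ and in $\omega\notin tNS$.

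On the other hand, (5.1) and Cauchy's estimates on balls of arbitrarily small fixed radius show that each derivative of $\chi F$ is bounded by $e^{o(N)}$ on $\mathbb R^d$. So $|\widehat{wf}(\omega)|\le e^{o(N)}(1+|\omega|)^{-2d-2}$. The geometric mean of the two bounds has integral $o(1)$. ∎

For recovery, we first show how to turn a holomorphic function of slightly smaller growth than $e^{NU}$ into an element of $\mathcal H$ with negligible penalty.

**Lemma 5.2.** *Let $0<\theta<1$, and let $F=F_\lambda$ be holomorphic in $\Omega$ with*
$$\int_\Omega|F|^2e^{-2\theta NU}(1+|z|^2)^{-2}\,dx\,dy=O(1).$$
*Then there are entire functions $\psi=\psi_\lambda$ with $|\psi|\le1$ on $\mathbb R^d$ and $\tilde\psi\to1$ locally uniformly, such that $\psi F\in\mathcal H$ and $\lambda N^d\|\psi F\|_{\mathcal H}^2\to0$.*

*Proof.* If $\overline{\mathbb B}(z,\delta)\subset\Omega$, the submean inequality gives

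$$|F(z)|\le C_\delta(1+|z|)^2\exp\Big(\theta N\max_{\overline{\mathbb B}(z,\delta)}U\Big). \tag{5.2}$$

Fix $\theta_1\in(\theta,1)$. It suffices to arrange $\|\psi F\|_{\mathcal H}=O(e^{\theta_1L})$.

*Case C.* We have $\theta U\le\theta_1$ on a neighborhood of $\overline D$. By (5.2) we can take $\psi=1$.

*Case B.* Since $U\le\max(1,\|y\|_*)$, there is $\delta>0$ such that $|F(z)|\le C(1+|z|)^2e^{\theta_1N}$ for $\|y\|_*\le1+\delta$. Take $\psi(z)=e^{-(z-a)^2}$. Shifting the contour in the Fourier integral yields
$$|\widehat{\psi F}(\omega)|\le Ce^{\theta_1N}e^{-(1+\delta)\|\omega\|}.$$
By (1.1), $e^{-2(1+\delta)\|\omega\|}/\hat q(\omega)$ is integrable, and the bound follows.

*Case A.* Since $V_K\le\log(1+|z|)+C$, (5.2) gives $|F(z)|\le C^N(1+|z-a|)^{\theta N+2}$. In particular $F$ is a polynomial. Take $\psi=\psi_{m,R}(\cdot-a)$ with $m=\lceil N\rceil$ and $R=N^{1-1/\alpha}$. By (3.3), for large $N$,
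$$\|\psi F\|_2\le C^NR^{\theta N+2+d/2}.$$
The Fourier transform of $\psi F$ is supported in $[-2N^{1/\alpha},2N^{1/\alpha}]^d$, where $1/\hat q\le C^N$. Therefore
$$\log\|\psi F\|_{\mathcal H}\le\theta(1-1/\alpha)N\log N+O(N)=(\theta+o(1))L. \qquad ∎$$

The next proof corrects a local model by solving a $\bar\partial$-equation, as is customary for Bergman kernels; see for instance [Be]. We use Hörmander's theorem [Hö, Theorem 4.4.2]: if $\Omega$ is pseudoconvex, $\Phi$ is psh, and $\eta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\eta|^2e^{-\Phi}<\infty$, then $\bar\partial v=\eta$ has a solution with
$$\int_\Omega|v|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int_\Omega|\eta|^2e^{-\Phi}.$$

**Lemma 5.3.** *$S$ has the recovery property.*

*Proof.* Let $\hat g$ be smooth and supported in $\theta'S$, and let $\theta'<\theta<1$. Then $|g(z)|\le Ce^{\theta'h(y)}$. By (4.2) there is $r>0$ such that $\overline{\mathbb B}(x_0,4r)\subset D$ and $\theta'h(y)+2|y|^2\le\theta U$ on this ball. We may assume $|a-x_0|<r/2$.

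By (4.1), the function $F_0(z)=g(N(z-a))e^{-N(z-a)^2}$ satisfies

$$|F_0(z)|\le Ce^{N(\theta U(z)-|z-a|^2)},\qquad z\in\mathbb B(x_0,4r). \tag{5.3}$$

Let $0\le\chi\le1$ be smooth, compactly supported in $\mathbb B(x_0,4r)$, and equal to $1$ on $\mathbb B(x_0,3r)$. Apply Hörmander's theorem with $\Phi=2\theta NU$ and $\eta=F_0\bar\partial\chi$. As $|z-a|\ge2r$ on the support of $\eta$, we obtain $v$ with

$$\int_\Omega|v|^2e^{-2\theta NU}(1+|z|^2)^{-2}\le Ce^{-8r^2N}. \tag{5.4}$$

The function $F=\chi F_0-v$ is holomorphic in $\Omega$. By (5.3) and (5.4) it satisfies the hypothesis of Lemma 5.2.

We claim that

$$|v|\le Ce^{-r^2N/2}\quad\text{on }K. \tag{5.5}$$

Choose $\delta<r/2$ so that the $\delta$-neighborhood of $K$ lies in $D$ and $U\le r^2/2$ on it. For $x\in K$, (5.4) shows that the $L^2$ norm of $v$ on $\mathbb B(x,\delta)$ is $O(e^{-r^2N/2})$.

If $|x-x_0|\le2r$, then $v$ is holomorphic on this ball, and the submean inequality gives (5.5) at $x$. Otherwise $|z-a|\ge r$ on the ball, so $\chi F_0=O(e^{-r^2N/2})$ there by (5.3). The submean inequality for $F$ then gives the same bound for $F(x)$, and hence for $v(x)$. This proves (5.5).

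Let $f=\psi F$ with $\psi$ from Lemma 5.2. By (5.5), $\tilde f\to g$ locally uniformly, and
$$|f(x)|\le|g(N(x-a))|+Ce^{-r^2N/2},\qquad x\in K.$$
Now (3.1) and Lemma 5.2 give $\limsup N^d\|f\|_\lambda^2\le p_0\|g\|_2^2$. ∎

*Proof of Theorem 1.1.* Let $\lambda\to0$ and $a_\lambda\to x_0\in I$. Lemmas 5.1, 5.3 and 3.2 give
$$N^d\mathcal C_\lambda(a_\lambda)\to p(x_0)/\rho(x_0).$$
By Theorem 4.2, $S(x)$ depends continuously on $x$, so $p/\rho$ is continuous on $I$. Since $I$ is compact, convergence along all such sequences is uniform convergence. The same argument proves (1.6) in Case C. ∎

*Proof of Theorem 1.2.* Part (a) follows from Lemmas 3.3 and 3.2. For $\alpha>1$, part (b) follows from Lemmas 3.4 and 3.2.

Let $\alpha=1$, and let $Q$ be a cube whose interior contains $\operatorname{supp}\mu$. The measure $\mu+\epsilon\,dx|_Q$ is Bernstein–Markov on $Q$, and its Christoffel function dominates that of $\mu$. Apply Theorem 1.1 and let $\epsilon\to0$. This gives
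$$\limsup_{\lambda\to0}L^d\mathcal C_\lambda(x)\le\frac{(2\pi)^dp(x)}{|S(x)|},$$
where $S(x)$ is formed with $U=U_{Q,T}$. Since $U\ge\|y\|_*$, we have $S(x)\supset B$. Both are convex bodies, so it remains to show that they differ.

Choose $\xi$ and $\mathbf e$ with $\|\xi\|=\|\mathbf e\|_*=\xi\cdot\mathbf e=1$. The map $z\mapsto\xi\cdot z$ sends $T$ into the strip $|\operatorname{Im}\zeta|<1$. It sends $Q$ onto an interval $J$ containing $\xi\cdot x$ in its interior.

Let $u$ be the bounded harmonic function on the strip slit along $J$, with boundary values $0$ on $J$ and $1$ on the two edges. It is subharmonic in the whole strip, so $u(\xi\cdot z)$ is a competitor. In the upper half of the strip, $u-\operatorname{Im}\zeta$ is bounded and harmonic. Its boundary values are nonnegative, and positive on $\mathbb R\setminus J$, so it is positive. By Hopf's lemma its upward derivative at $\xi\cdot x$ is positive. Hence $h(x,\mathbf e)>1=\|\mathbf e\|_*$, and $S(x)\ne B$. ∎

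*Proof of Theorem 1.3.* In a Hilbert space the quantity in Lemma 3.2 is
$$\Lambda_\lambda=\sum_{j,l}c_j\bar c_l\,\kappa_\lambda(a+u_j/N,\,a+u_l/N).$$
Take $m=2$. Lemmas 5.1, 5.3 and 3.2 give the limit of this Hermitian form divided by $N^d$, and polarization gives the limit of its entries. The centers and the points $u_j$ were allowed to vary along convergent sequences, so uniformity follows as in the proof of Theorem 1.1. ∎

*Proof of Theorem 1.4.* Let $\lambda=\sigma^2/n$, so that $N\sim N_n$, and let $\mu_n$ be the empirical measure. By the Woodbury identity, the posterior covariance is the reproducing kernel for the squared norm $\|f\|_{\mathcal H}^2+\sigma^{-2}\sum_i|f(X_i)|^2$. Thus

$$v_n(x)=\frac{\sigma^2}n\sup_{f\neq0}\frac{|f(x)|^2}{\int|f|^2d\mu_n+\lambda\|f\|_{\mathcal H}^2}. \tag{5.6}$$

On $(\mathcal H,\|\cdot\|_\lambda)$, let $A_i$ be the rank one operator with quadratic form $|f(X_i)|^2$. Its Hilbert–Schmidt norm is at most $M_n=\max_{x\in K}\kappa_\lambda(x,x)$. By Lemma 2.2, $M_n\le e^{o(N)}=n^{o(1)}$.

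The operator $Z_n=n^{-1}\sum_i(A_i-\mathbb EA_i)$ has the quadratic form $\int|f|^2d(\mu_n-\mu)$. When $\mathbb E\|Z_n\|_{HS}^4$ is expanded, only terms whose indices occur in pairs survive. So
$$\mathbb E\|Z_n\|_{HS}^4\le3(2M_n)^4n^{-2}.$$
This is summable, and $\|Z_n\|\to0$ almost surely. The denominator in (5.6) is therefore $(1+o(1))\|f\|_\lambda^2$ uniformly in $f$. Hence $v_n(x)\sim\sigma^2/(n\,\mathcal C_\lambda(x))$, and Theorem 1.1 applies. ∎

*Proof of Theorem 1.5.* We work in Case C. Since (1.6) holds there, it suffices to prove

$$\frac{\varepsilon^2}{\mathcal C_{\pi^2\varepsilon^2}(x)}\le\mathcal R_\varepsilon(x)\le\frac{\varepsilon^2}{\mathcal C_{\varepsilon^2}(x)}, \tag{5.7}$$

with the upper bound achieved by a linear estimator. We use the standard duality and one-dimensional subfamily arguments for linear functionals.

Let $\mathcal H_{\mathbb R}$ consist of the $f\in\mathcal H$ with $f(\bar z)=\overline{f(z)}$. Its unit ball is $\mathcal F$. Replacing $f$ by $\frac12(f(z)+\overline{f(\bar z)})$ shows that the infimum in (1.2) may be taken over $\mathcal H_{\mathbb R}$.

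The map $f\mapsto(f,\varepsilon f)$ embeds $(\mathcal H_{\mathbb R},\|\cdot\|_{\varepsilon^2})$ isometrically into the $\ell^2$-sum of real $L^2(\mu)$ and $\mathcal H_{\mathbb R}$. By the Hahn–Banach theorem there are $\varphi\in L^2(\mu)$ and $\ell\in\mathcal H_{\mathbb R}^*$ with
$$f(x)=\int f\varphi\,d\mu+\varepsilon\ell(f),\qquad\|\varphi\|_{L^2(\mu)}^2+\|\ell\|^2=\frac1{\mathcal C_{\varepsilon^2}(x)}.$$
The estimator $Y(\varphi)$ has risk $\varepsilon^2\|\varphi\|_{L^2(\mu)}^2+\varepsilon^2\ell(f)^2$. This proves the upper bound in (5.7).

For the lower bound, take $f\in\mathcal H_{\mathbb R}$ with $f(x)=1$ and consider the subfamily $tf$, $|t|\le\tau=1/\|f\|_{\mathcal H}$. The Fisher information for $t$ is $\varepsilon^{-2}\int f^2d\mu$. The prior density $\tau^{-1}\cos^2(\pi t/(2\tau))$ has Fisher information $\pi^2/\tau^2$.

By the van Trees inequality [GL], the Bayes risk for estimating $t$ is at least the reciprocal of the sum of these two numbers. That reciprocal is $\varepsilon^2/\|f\|_{\pi^2\varepsilon^2}^2$. Taking the supremum over $f$ completes the proof of (5.7). ∎

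## Appendix A. Monge–Ampère measure

We use $dd^c=2i\partial\bar\partial$, so that $(dd^cV_K)^d$ has total mass $(2\pi)^d$. For $U=V_K$ and convex $K$, the following formula is due to [BT, BLMR].

**Lemma A.1.** *In each case of Section 2, the restriction of $\nu=(dd^cU)^d$ to $\operatorname{int}K$ equals $d!\,|S(x)|\,dx$.*

*Proof.* By Lemma 2.1(ii), $U$ is maximal in $D\setminus K$, so $\nu$ vanishes there.

For a smooth convex function $\Psi$ on $\mathbb R^d$ one has $(dd^c\Psi(\operatorname{Im}z))^d=d!\det D^2\Psi\,dx\,dy$. By approximation this extends to all convex $\Psi$, with $\det D^2\Psi\,dy$ replaced by the Alexandrov measure. For the norm $h(x_0,\cdot)$, that measure is $|S(x_0)|\delta_0$.

The complex Monge–Ampère operator is continuous under locally uniform convergence [Kl]. So (4.3) gives
$$t^{-d}\nu(\mathbb B(x_0,t))\to d!\,|S(x_0)|\cdot|\{x\in\mathbb R^d:|x|<1\}|.$$
Thus the symmetric derivative of $\nu$ with respect to Lebesgue measure on $\mathbb R^d$ equals $d!\,|S(x_0)|$ at every $x_0\in\operatorname{int}K$. A singular measure has infinite symmetric derivative almost everywhere with respect to itself. Hence $\nu$ has no singular part on $\operatorname{int}K$, and the formula follows. ∎
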